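\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage[nameinlink,capitalise,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathbb H}

\title[Odd cycles and Laplacian power sums]{Odd cycles and power sums of Laplacian and signless Laplacian eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every integer $k\ge0$ and every $\alpha\in(2k,2k+1)$, the sum of the $\alpha$-th powers of the signless Laplacian eigenvalues of a graph is at least the corresponding sum for the Laplacian eigenvalues, with equality only for bipartite graphs. Akbari, Ghorbani, Koolen and Oboudi proved this for $k\le1$ and left the remaining intervals open. We deduce it from a trace inequality, $\tr f(Q)\ge\tr f(L)$, which holds for graphs of odd girth at least $g$ whenever the derivatives of $f$ of odd order at least $g$ are nonnegative. The inequality comes from expanding $\tr f(D+tA)$ over closed walks and reversing the sign of $t$. Conversely, the condition on the derivatives is necessary for the inequality to hold for all dilations of $f$. For each odd girth, this determines all positive exponents for which the two power sums are comparable. We give applications to Schatten norms of incidence matrices and to graphs with integer spectra.
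\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph of order $n$, with adjacency matrix $A$ and diagonal matrix of degrees $D=\operatorname{diag}(d_v)$. The \emph{Laplacian} $L=D-A$ and the \emph{signless Laplacian} $Q=D+A$ are positive semidefinite. We denote their eigenvalues by $\mu_1,\dots,\mu_n$ and $q_1,\dots,q_n$, respectively, and for $\alpha>0$ we put
\[
s_\alpha(G)=\sum_{i=1}^n\mu_i^\alpha,\qquad S_\alpha(G)=\sum_{i=1}^nq_i^\alpha .
\]
The sums $s_\alpha$ were studied by Zhou~\cite{Zhou}. The numbers $s_{1/2}$ and $S_{1/2}$ are known as the Laplacian-like energy and the incidence energy, and in general the two sums give the Schatten norms of the oriented and unoriented incidence matrices; see \cref{sec:applications}.

The matrices $L$ and $Q$ are cospectral exactly when $G$ is bipartite~\cite{BH}, so one may ask in which direction odd cycles move the power sums. Akbari, Ghorbani and Oboudi~\cite{AGO} conjectured that $S_{1/2}\ge s_{1/2}$ for every graph. By comparing the coefficients of the two characteristic polynomials, Akbari, Ghorbani, Koolen and Oboudi~\cite{AGKO1} proved that $S_\alpha\ge s_\alpha$ for $0<\alpha\le1$. In~\cite{AGKO2} they showed that this inequality is reversed for $1<\alpha<2$ and holds again for $2\le\alpha<3$. It also holds for integer exponents, by expanding $\tr(D\pm A)^\alpha$. Beyond $3$ the alternation breaks down: for $2k-1<\alpha<2k$ with $k\ge2$, neither inequality holds for all graphs (see~\cite{AGKO2} and Corollary~\ref{cor:powers} below). The intervals $2k<\alpha<2k+1$ with $k\ge2$ were left open in~\cite{AGKO2}.

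We show that the inequality holds on all of these intervals.

\begin{theorem}\label{thm:main}
Let $k\ge0$ be an integer and let $2k<\alpha<2k+1$. Then $S_\alpha(G)\ge s_\alpha(G)$ for every graph $G$, with equality if and only if $G$ is bipartite.
\end{theorem}

Thus a positive exponent $\alpha$ satisfies $S_\alpha\ge s_\alpha$ for all graphs precisely when it belongs to $(0,1]\cup[2,3]\cup[4,5]\cup\cdots$.

We call a function $f\colon[0,\infty)\to\mathbb R$ \emph{admissible} if it is continuous on $[0,\infty)$ and infinitely differentiable on $(0,\infty)$. All derivatives are taken on $(0,\infty)$. For any continuous $f$ we write
\[
\Delta_f(G)=\tr f(Q)-\tr f(L)=\sum_{i=1}^nf(q_i)-\sum_{i=1}^nf(\mu_i).
\]
For a cycle $C$ of $G$, let $|C|$ be its length and let $I_C$ be the smallest closed interval containing the degrees in $G$ of its vertices. The \emph{odd girth} of $G$ is the least length of an odd cycle, and is infinite when $G$ is bipartite. We obtain \cref{thm:main} from an estimate in which every odd cycle makes its own contribution.

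\begin{theorem}[Odd cycle inequality]\label{thm:odd}
Let $g\ge3$ be odd, and let $f$ be an admissible function with $f^{(\ell)}\ge0$ for every odd $\ell\ge g$. If $G$ has odd girth at least $g$, then
\begin{equation}\label{eq:odd}
\Delta_f(G)\ \ge\ \sum_{C}\frac{4}{(|C|-1)!}\,\min_{x\in I_C}f^{(|C|)}(x)\ \ge\ 0,
\end{equation}
where $C$ runs over the odd cycles of $G$. The first inequality is an equality when $f$ is a polynomial of degree at most $g$.
\end{theorem}

No assumption is made on the derivatives of even order. This matters for $f(x)=x^\alpha$ with $\alpha\notin\mathbb Z$, whose derivatives eventually alternate in sign. In \cref{sec:girth} we show that the hypothesis of \cref{thm:odd} characterizes the continuous functions all of whose dilations satisfy $\Delta_f\ge0$ on graphs of odd girth at least $g$.

\section{Odd closed walks and the proof of the main theorem}\label{sec:proof}

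Let $\HH=\{z\in\mathbb C:\operatorname{Re}z>0\}$. The discs $|z-a|<a$ increase with $a>0$ and their union is $\HH$. In particular, every compact subset of $\HH$ is enclosed by a circle contained in $\HH$. All circles are positively oriented.

Let $\mathcal W_\ell$ be the set of closed walks of length $\ell$ in $G$, regarded as sequences $(v_1,\dots,v_\ell)$ in which $v_i$ is adjacent to $v_{i+1}$ for every $i$ modulo $\ell$. Three classical facts will be needed.
\begin{enumerate}
\item[(P1)] Each cycle of length $\ell$ is traversed by exactly $2\ell$ members of $\mathcal W_\ell$. If $\ell$ is odd, every other member of $\mathcal W_\ell$ contains an odd cycle of length less than $\ell$.
\item[(P2)] Let $h$ be holomorphic on $\HH$ and real on $(0,\infty)$, and let the circle $\Gamma\subset\HH$ enclose the positive numbers $x_1,\dots,x_\ell$, which need not be distinct. The divided difference of $h$ at these points satisfies
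\[
h[x_1,\dots,x_\ell]=\frac1{2\pi\mathrm i}\oint_\Gamma\frac{h(z)\,dz}{(z-x_1)\cdots(z-x_\ell)}=\frac{h^{(\ell-1)}(\xi)}{(\ell-1)!}
\]
for some $\xi\in[\min_ix_i,\max_ix_i]$; see~\cite{deBoor}.
\item[(P3)] (Cauchy's formula) If $f$ is holomorphic on $\HH$ and the circle $\Gamma\subset\HH$ encloses the eigenvalues of a real symmetric matrix $X$, then $\tr f(X)=\frac1{2\pi\mathrm i}\oint_\Gamma f(z)\tr(zI-X)^{-1}\,dz$.
\end{enumerate}

The Taylor coefficients of a trace function are known to be expressible through divided differences; see Hansen~\cite{Hansen} and van Suijlekom~\cite{vS}. We include the derivation, because we need the series to converge on the whole open segment between $L$ and $Q$.

\begin{lemma}\label{lem:walks}
Let $G$ have no isolated vertices, and let $f$ be holomorphic on $\HH$ and real on $(0,\infty)$. For $-1<t<1$,
\begin{equation}\label{eq:series}
\tr f(D+tA)=\tr f(D)+\sum_{\ell\ge1}a_\ell t^\ell,\qquad
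a_\ell=\frac1\ell\sum_{(v_1,\dots,v_\ell)\in\mathcal W_\ell}f'[d_{v_1},\dots,d_{v_\ell}].
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. The closed discs $|z-d_v|\le|t|d_v$ lie in $\HH$, and by Gershgorin's theorem they cover the eigenvalues of $D+tA$. Let $\Gamma\subset\HH$ be a circle enclosing all of these discs, and put $R=R(z)=(zI-D)^{-1}$. For $z\in\Gamma$, the absolute values of the entries in row $v$ of $tRA$ add up to $|t|d_v/|z-d_v|<1$. As $\Gamma$ is compact, the Neumann series
\[
(zI-D-tA)^{-1}=\sum_{\ell\ge0}t^\ell(RA)^\ell R
\]
converges uniformly on $\Gamma$, so we may insert it in (P3) and integrate term by term. The term with $\ell=0$ gives $\tr f(D)$.

Let $\ell\ge1$. Since $R'=-R^2$, cyclicity of the trace yields
\[
\frac{d}{dz}\tr\bigl((RA)^\ell\bigr)=-\ell\,\tr\bigl((RA)^\ell R\bigr).
\]
Integrating by parts, we find that the coefficient of $t^\ell$ is
\[
\frac1{2\pi\mathrm i\,\ell}\oint_\Gamma f'(z)\tr\bigl((RA)^\ell\bigr)\,dz
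=\frac1\ell\sum_{(v_1,\dots,v_\ell)\in\mathcal W_\ell}\frac1{2\pi\mathrm i}\oint_\Gamma\frac{f'(z)\,dz}{(z-d_{v_1})\cdots(z-d_{v_\ell})},
\]
which equals $a_\ell$ by (P2).
\end{proof}

The power functions are plainly holomorphic on $\HH$. For the other functions in \cref{thm:odd}, this follows from the signs of the derivatives. The next lemma is a form of Bernstein's theorem on absolutely convex functions; see~\cite{Boas}.

\begin{lemma}\label{lem:analytic}
Let $u\colon(0,\infty)\to\mathbb R$ be infinitely differentiable, with $u^{(2j)}\ge0$ for every $j\ge0$. Then $u$ extends holomorphically to $\HH$.
\end{lemma}

\begin{proof}
Fix $0<r<a$, and put $\eta=(a-r)/2$, $J=[a-\eta,a+\eta]$ and $M=\max_{[\eta,2a]}u$. If $x\in J$, then $x\pm r\in[\eta,2a]$. Expand $u(x+r)$ and $u(x-r)$ about $x$, with Lagrange remainders of order $2j+2$, and add the two expansions. The odd terms cancel, and all the other terms, including the remainders, are nonnegative. Hence $2M\ge2u^{(2j)}(x)r^{2j}/(2j)!$, that is,
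\begin{equation}\label{eq:even}
0\le u^{(2j)}(x)\le M\,(2j)!\,r^{-2j}\qquad(x\in J,\ j\ge0).
\end{equation}
For $x\in J$, one of the points $x\pm\eta$ lies in $J$, and for this choice of sign
\[
u^{(2j)}(x\pm\eta)=u^{(2j)}(x)\pm\eta\,u^{(2j+1)}(x)+\tfrac12\eta^2u^{(2j+2)}(\xi)
\]
with $\xi\in J$. Together with \eqref{eq:even}, this gives
\[
|u^{(2j+1)}(x)|\le\frac M\eta\,(2j)!\,r^{-2j}+\frac{M\eta}2\,(2j+2)!\,r^{-2j-2}.
\]
Thus $|u^{(m)}|\le K\,(m+1)!\,r^{-m}$ on $J$ for all $m\ge0$, with $K$ independent of $m$. It follows that the Taylor series of $u$ at $a$ converges for $|z-a|<r$, and that it represents $u$ on a neighbourhood of $a$.

Since $a$ and $r<a$ are arbitrary, $u$ is real analytic on $(0,\infty)$, and its Taylor series at $a$ defines a holomorphic function on the disc $|z-a|<a$. By the identity theorem this function agrees with $u$ on $(0,2a)$. The functions obtained for different values of $a$ therefore agree with one another, and together they define the extension.
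\end{proof}

\begin{proof}[Proof of \cref{thm:odd}]
An isolated vertex contributes the eigenvalue $0$ to both $L$ and $Q$, so we may assume that there are none. Lemma~\ref{lem:analytic} applies to $u=f^{(g)}$. Integrating $g$ times on the simply connected domain $\HH$, we see that $f$ itself extends holomorphically from $(0,\infty)$ to $\HH$.

Subtracting the expansion \eqref{eq:series} at $-t$ from the one at $t$ removes the closed walks of even length. By (P1), there are no closed walks of odd length less than $g$. Hence
\begin{equation}\label{eq:difference}
\tr f(D+tA)-\tr f(D-tA)=2\sum_{\substack{\ell\ge g\\ \ell\text{ odd}}}a_\ell t^\ell\qquad(0<t<1).
\end{equation}
Let $\ell\ge g$ be odd. By (P2), each summand $f'[d_{v_1},\dots,d_{v_\ell}]$ in the definition of $a_\ell$ equals $f^{(\ell)}(\xi)/(\ell-1)!$, where $\xi$ lies between the least and the greatest degree on the walk. All these summands are therefore nonnegative. Keeping only the $2\ell$ walks that traverse each cycle of length $\ell$, we obtain
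\begin{equation}\label{eq:coefficient}
a_\ell\ \ge\ \frac{2}{(\ell-1)!}\sum_{|C|=\ell}\ \min_{x\in I_C}f^{(\ell)}(x)\ \ge\ 0 .
\end{equation}
Substitution in \eqref{eq:difference} gives
\[
\tr f(D+tA)-\tr f(D-tA)\ \ge\ \sum_C\frac{4\,t^{|C|}}{(|C|-1)!}\,\min_{x\in I_C}f^{(|C|)}(x),
\]
where the sum is over the finitely many odd cycles of $G$. The eigenvalues of $D\pm tA$ are nonnegative and depend continuously on $t\in[0,1]$, and $f$ is continuous on $[0,\infty)$. Letting $t\to1$ proves \eqref{eq:odd}.

If $f$ is a polynomial of degree at most $g$, then all terms with $\ell>g$ vanish and $f^{(g)}$ is constant. By (P1), every member of $\mathcal W_g$ traverses a cycle of length $g$. So the first inequality in \eqref{eq:coefficient} is an equality for every odd $\ell\ge g$, and the same holds in \eqref{eq:odd}.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
For $f(x)=x^\alpha$ we have
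\begin{equation}\label{eq:power}
f^{(\ell)}(x)=\alpha(\alpha-1)\cdots(\alpha-\ell+1)\,x^{\alpha-\ell}.
\end{equation}
Let $\ell$ be odd. As $2k<\alpha<2k+1$, no factor in \eqref{eq:power} is zero, and the number of negative factors is $\max\{0,\ell-1-2k\}$, which is even. Hence $f^{(\ell)}>0$ for every odd $\ell$, and \cref{thm:odd} applies with $g=3$. If $G$ has an odd cycle, then the sum in \eqref{eq:odd} is positive and $S_\alpha(G)>s_\alpha(G)$. If $G$ is bipartite, then $L$ and $Q$ are cospectral and equality holds.
\end{proof}

\section{Graphs with given odd girth}\label{sec:girth}

We turn to the converse of \cref{thm:odd}. For $c>0$ write $f_c(x)=f(cx)$. For odd $\ell\ge3$ and $r\ge1$, let $G_{\ell,r}$ be the Cartesian product of the cycle $C_\ell$ and the $r$-dimensional hypercube. A closed walk in $G_{\ell,r}$ takes an even number of steps in the hypercube, so an odd closed walk projects to an odd closed walk in $C_\ell$. Thus $G_{\ell,r}$ has odd girth $\ell$. These graphs detect the derivative of order $\ell$ at any given point.

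\begin{lemma}\label{lem:cube}
Let $f$ be admissible, let $\ell\ge3$ be odd and let $x>0$. With $c=x/r$,
\[
\lim_{r\to\infty}\frac{\Delta_{f_c}(G_{\ell,r})}{2^rc^\ell}=\frac{4}{(\ell-1)!}\,f^{(\ell)}(x).
\]
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_\ell\in[-2,2]$ be the adjacency eigenvalues of $C_\ell$. Both the Laplacian and the signless Laplacian of the hypercube have the eigenvalues $2j$, for $0\le j\le r$, with multiplicities $\binom rj$. For both matrices, eigenvalues add under Cartesian products. Putting $y_j=(2j+2)c$, we therefore have
\begin{equation}\label{eq:average}
\frac{\Delta_{f_c}(G_{\ell,r})}{2^r}=\sum_{j=0}^r2^{-r}\binom rj\Phi_j,\qquad
\Phi_j=\sum_{i=1}^\ell\bigl(f(y_j+c\theta_i)-f(y_j-c\theta_i)\bigr).
\end{equation}
All arguments of $f$ lie in $[0,6x]$, so the numbers $\Phi_j$ are bounded independently of $j$ and $r$. By Hoeffding's inequality, the indices with $|j-r/2|>r^{2/3}$ have total weight at most $2\exp(-2r^{1/3})$. Their contribution to \eqref{eq:average} is thus $o(c^\ell)$.

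For the remaining indices, $y_j\to x$ uniformly as $r\to\infty$. By (P1), $\sum_i\theta_i^m=0$ for odd $m<\ell$, while $\sum_i\theta_i^\ell=2\ell$. In the Taylor expansion of $\Phi_j$ about $y_j$ the even powers of $c$ cancel, so
\[
\Phi_j=\frac{4\ell}{\ell!}\,c^\ell f^{(\ell)}(y_j)+O(c^{\ell+1})=c^\ell\Bigl(\frac{4}{(\ell-1)!}\,f^{(\ell)}(x)+o(1)\Bigr)
\]
uniformly over these indices. Their total weight tends to $1$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:char}
Let $g\ge3$ be odd and let $f\colon[0,\infty)\to\mathbb R$ be continuous. The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\tr f(cQ)\ge\tr f(cL)$ for every $c>0$ and every graph of odd girth at least $g$;
\item[\textup{(ii)}] $f$ is admissible and $f^{(\ell)}\ge0$ for every odd $\ell\ge g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (ii) passes from $f$ to $f_c$, so it implies (i) by \cref{thm:odd}.

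Assume (i). Let $\varphi$ be a smooth probability density with compact support in $(0,\infty)$, and put $F(x)=\int f(bx)\varphi(b)\,db$. The function $F$ is continuous on $[0,\infty)$. For $x>0$ it equals $x^{-1}\int f(y)\varphi(y/x)\,dy$, so it is admissible. Being an average of dilations of $f$, it satisfies (i), and Lemma~\ref{lem:cube} shows that $F^{(\ell)}\ge0$ for every odd $\ell\ge g$.

As the support of $\varphi$ shrinks to the point $1$, the functions $F$ converge to $f$ uniformly on compact sets. Hence, for every odd $\ell\ge g$, the distributional derivative of $f$ of order $\ell$ is nonnegative on $(0,\infty)$. A nonnegative distribution is a locally finite measure, so $f$ has $\ell-2$ continuous derivatives there. Since $\ell$ can be arbitrarily large, $f$ is admissible, and (ii) follows.
\end{proof}

For power functions, we can now say exactly when the odd girth determines the sign of $S_\alpha-s_\alpha$.

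\begin{corollary}\label{cor:powers}
Let $\alpha>0$, and let $G$ be a graph of finite odd girth $g$.
\begin{enumerate}
\item[\textup{(a)}] If $\alpha$ is an integer, then $S_\alpha(G)=s_\alpha(G)$ for $\alpha<g$, and $S_\alpha(G)>s_\alpha(G)$ for $\alpha\ge g$.
\item[\textup{(b)}] If $\alpha\notin\mathbb Z$ and $\lfloor\alpha\rfloor$ is even, then $S_\alpha(G)>s_\alpha(G)$.
\item[\textup{(c)}] If $\alpha\notin\mathbb Z$, $\lfloor\alpha\rfloor$ is odd and $\alpha<g$, then $S_\alpha(G)<s_\alpha(G)$.
\end{enumerate}
In the remaining case, where $\alpha\notin\mathbb Z$, $\lfloor\alpha\rfloor$ is odd and $\alpha>g$, both strict inequalities occur among the graphs of odd girth $g$.
\end{corollary}

\begin{proof}
Let $f(x)=x^\alpha$. If $\alpha$ is an integer, then all derivatives of $f$ are nonnegative. For $\alpha<g$ the equality case of \cref{thm:odd} gives $\Delta_f(G)=0$, and for $\alpha\ge g$ we have $f^{(g)}>0$, so \eqref{eq:odd} gives $\Delta_f(G)>0$. This proves (a), and (b) is \cref{thm:main}.

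Now let $\alpha\notin\mathbb Z$ with $\lfloor\alpha\rfloor$ odd. By \eqref{eq:power}, for odd $\ell$ we have $f^{(\ell)}>0$ if $\ell<\alpha$, and $f^{(\ell)}<0$ if $\ell>\alpha$. When $\alpha<g$, applying \cref{thm:odd} to $-f$ proves (c). Suppose that $\alpha>g$. Since $\Delta_{f_c}=c^\alpha\Delta_f$, Lemma~\ref{lem:cube} gives $\Delta_f(G_{g,r})>0$ for large $r$. On the other hand, $\Delta_f(C_\ell)<0$ for any odd $\ell>\alpha$, by (c). The disjoint union of $C_g$ and sufficiently many copies of $C_\ell$ then has odd girth $g$ and satisfies $\Delta_f<0$.
\end{proof}

In particular, the alternation found in~\cite{AGKO2} for $0<\alpha<3$ continues up to the odd girth. For example, $S_\alpha\le s_\alpha$ for all triangle-free graphs when $3\le\alpha\le4$.

\begin{example}\label{ex:petersen}
For the Petersen graph, $Q$ has spectrum $\{6,4^{[5]},1^{[4]}\}$ and $L$ has spectrum $\{5^{[4]},2^{[5]},0\}$. The odd girth is $5$, and $S_{7/2}-s_{7/2}\approx-1.51$, in agreement with Corollary~\ref{cor:powers}(c). For $\alpha=9/2$ the difference is approximately $35.23$, and the twelve pentagons alone contribute approximately $34.10$ to the lower bound \eqref{eq:odd}. For $\alpha=5$ both the difference and the bound equal $240$.
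\end{example}

\section{Applications}\label{sec:applications}

Let $B$ be the vertex--edge incidence matrix of an orientation of $G$, and let $N$ be the unoriented incidence matrix, obtained by replacing each entry of $B$ by its absolute value. For $1\le p<\infty$, the Schatten norm $\|X\|_p$ is the $\ell^p$-norm of the sequence of singular values of $X$. For general matrices, the entrywise domination $|X_{ij}|\le Y_{ij}$ implies $\|X\|_p\le\|Y\|_p$ when $p$ is an even integer, but this fails for other values of $p$; see Simon~\cite{Simon}. For incidence matrices the implication holds on infinitely many intervals. The case $p=1$ is the conjecture of~\cite{AGO}, and the range $p<6$ is covered by~\cite{AGKO1,AGKO2}.

\begin{proposition}\label{prop:schatten}
Let $1\le p<\infty$. Then $\|B\|_p\le\|N\|_p$ for every graph if and only if $4k\le p\le4k+2$ for some integer $k\ge0$.
\end{proposition}

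\begin{proof}
Since $BB^T=L$ and $NN^T=Q$, we have $\|B\|_p^p=s_{p/2}(G)$ and $\|N\|_p^p=S_{p/2}(G)$. These are equal for bipartite graphs. For the other graphs, parts (a) and (b) of Corollary~\ref{cor:powers} give the inequality when $p$ lies in one of the stated intervals. For any other $p$, part (c) shows that it fails for every odd cycle of length greater than $p/2$.
\end{proof}

The equality case of \cref{thm:odd} has an arithmetic consequence. Write $c_g(G)$ for the number of cycles of length $g$ in $G$. By summing a product of $g$ consecutive integers over the spectrum, Braga, Moraes and Santos~\cite{BMS} proved that $(g-1)!$ divides $2c_g(G)$ when $G$ has odd girth $g$ and integer adjacency eigenvalues. Their argument carries over to the pair $L$, $Q$, with no assumption of regularity.

\begin{proposition}\label{prop:integral}
Let $G$ have finite odd girth $g$. If all eigenvalues of $L$ and of $Q$ are integers, then $(g-1)!$ divides $4c_g(G)$.
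\end{proposition}

\begin{proof}
The polynomial $P(x)=x(x-1)\cdots(x-g+1)$ satisfies $P^{(g)}=g!$, so the equality case of \cref{thm:odd} gives $\Delta_P(G)=4g\,c_g(G)$. The value of $P$ at every integer is a multiple of $g!$. Hence $g!$ divides $4g\,c_g(G)$, as required.
\end{proof}

\end{document}
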